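\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}

\def\Cay{{\rm Cay}}
\def\Cos{{\rm Cos}}
\def\Aut{{\rm Aut}\,}

\begin{document}

\title{An elementary classification of the 2-geodesic transitive graphs of prime valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Devillers, Jin, Li and Praeger showed that a connected graph of prime valency $p$ which is 2-geodesic transitive but not 2-arc transitive exists precisely when $p\equiv 1\pmod 4$. It is then unique, and is an antipodal double cover of $K_{p+1}$ with automorphism group $PSL(2,p)\times Z_2$. We give a short, self-contained proof. The graph is recognised from the neighbourhood of one vertex, so neither the classification of Zassenhaus groups nor the central extensions of $PSL(2,p)$ are needed.
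\end{abstract}

\noindent{\bf Keywords:} 2-geodesic transitive graph; Paley graph; antipodal cover

\section{Introduction}

All graphs below are finite and undirected, without loops or multiple edges. We write $x\sim y$ for adjacency, and then call $(x,y)$ an \emph{arc}. A \emph{$2$-arc} is a triple $(x,y,z)$ with $x\sim y\sim z$ and $x\ne z$. An \emph{$i$-geodesic} is a path $(x_0,\dots,x_i)$ whose ends are at distance $i$. Suppose that $\Gamma$ is not complete and that $\Aut\Gamma$ has one orbit on arcs. We call $\Gamma$ \emph{$2$-arc transitive} if $\Aut\Gamma$ also has one orbit on 2-arcs, \emph{$2$-geodesic transitive} if it has one orbit on 2-geodesics, and \emph{geodesic transitive} if it has one orbit on $i$-geodesics for each $i$ up to the diameter. The first two conditions differ only for graphs containing triangles.

The 2-geodesic transitive graphs of prime valency that contain triangles were determined by Devillers, Jin, Li and Praeger \cite{DJLP}; see also their preprint \cite{DJLP0}. Later work such as \cite{Huang,JKL} refers to \cite{DJLP} for this result, and we know of no other proof. Our purpose is to give a simpler one. We begin with two descriptions of the examples: the one we shall work with, and the one used in \cite{DJLP}. In the second, $\Cos(G,H,HgH)$ denotes the graph on the right cosets of $H$ in $G$ with $Hx\sim Hy$ when $yx^{-1}\in HgH$.

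\begin{defi}\label{def}
{\rm Let $p\equiv1\pmod 4$ be a prime, and let $Q$ be the group of nonzero squares in the field $F_p$. Note that $-1\in Q$.

(a) The vertices of the graph $T(p)$ are the sets $[x]=Qx$ with $0\neq x\in F_p^2$, and $[x]\sim[y]$ when $\det(x,y)\in Q$.

(b) The only member of $\mathcal C(5)$ is the icosahedron. For $p>5$, take an element $a$ of order $p$ in $G=PSL(2,p)$. Write $N_G(\langle a\rangle)=\langle a\rangle{:}\langle b\rangle$ with $b$ of order $\frac{p-1}2$, and write the dihedral group $N_G(\langle b^2\rangle)$ as $\langle b\rangle{:}\langle c\rangle$ with $c$ an involution. The members of $\mathcal C(p)$ are the graphs $\Cos(G,H,HgH)$ with $H=\langle a\rangle{:}\langle b^2\rangle$ and $g\in c\langle b^2\rangle$, for all such choices.}
\end{defi}

The graph $T(p)$ is well known as the Taylor extension of the Paley graph, see \cite{Taylor} and \cite[Section 1.5]{BCN}. Its description by determinants is a case of Mathon's construction \cite[Section 12.5]{BCN}. The following two theorems contain Theorems 1.2 and 1.3 of \cite{DJLP}. The first describes the examples. (Antipodal double covers are recalled in Section 2.)

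\begin{theo}\label{examples}
Let $p\equiv 1\pmod 4$ be a prime.

{\rm (a)} The following conditions on a graph $\Gamma$ are equivalent:
\begin{enumerate}
\item[\rm(i)] $\Gamma\cong T(p)$;
\item[\rm(ii)] $\Gamma$ is isomorphic to a member of $\mathcal C(p)$;
\item[\rm(iii)] $\Gamma$ is a connected non-bipartite antipodal double cover of $K_{p+1}$, and $\Aut\Gamma\cong PSL(2,p)\times Z_2$.
\end{enumerate}

{\rm (b)} The graph $T(p)$ is geodesic transitive, and has valency $p$, girth $3$ and diameter $3$. In particular it is not $2$-arc transitive.
\end{theo}

The second is the classification itself.

\begin{theo}\label{main}
A connected non-complete graph of prime valency $p$ is $2$-geodesic transitive precisely when either it is $2$-arc transitive, or $p\equiv1\pmod4$ and it is isomorphic to $T(p)$.
\end{theo}

The proof in \cite{DJLP} identifies the graph through its group. It determines the vertex stabiliser and the intersection numbers, recognises $PSL(2,p)$ on the antipodal quotient from the classification of Zassenhaus groups, and shows that a central extension splits. It then rebuilds the graph as a coset graph and obtains uniqueness by conjugation in $PGL(2,p)$. The automorphism groups of the coset graphs are taken from \cite{Li}, and the case $p=5$ uses the list of distance transitive graphs of valency 5.

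None of these steps is needed here. Our proof has three parts.
\begin{enumerate}
\item The neighbourhood of a vertex $v$ is a Paley graph, and exactly $p$ vertices are at distance 2 from $v$. This part condenses the counting in \cite[Lemmas 4.1 and 4.3]{DJLP}.
\item A graph of odd valency cannot have $1+p+p$ vertices, so there is a further vertex. It is adjacent to everything at distance 2 from $v$, and this makes the graph a double cover of $K_{p+1}$.
\item Such a cover is determined by one neighbourhood.
\end{enumerate}
The third fact also gives the automorphism group and the geodesic transitivity of the examples. The individual tools are classical and are credited where they appear, but we prove each of them. We do not use the work on locally Paley graphs in \cite{Brouwer,MK}.

\section{Preliminaries}

We write $\Gamma_i(v)$ for the set of vertices at distance $i$ from $v$, put $\Gamma(v)=\Gamma_1(v)$, and let $[\Gamma(v)]$ be the subgraph induced on $\Gamma(v)$. For a prime $p$ and a set $S=-S\subseteq F_p^*$, the graph $\Cay(S)$ has vertex set $F_p$, with $x\sim y$ when $x-y\in S$. Any graph on $p$ vertices with an automorphism of order $p$ has this form: label the vertices so that the automorphism becomes $x\mapsto x+1$.

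The first lemma is the case we need of Burnside's theorem on groups of prime degree \cite[Theorem 3.5B]{DM}, which is quoted in \cite{DJLP}. The proof is a variant of M\"uller's \cite{Muller}, which builds on Schur's. The use of an invariant space of functions goes back to Wielandt (see the remarks in \cite{Muller}).

\begin{lemma}\label{affine}
Let $S=-S$ be a non-empty proper subset of $F_p^*$, and let $R=\{r\in F_p^*\mid rS=S\}$, a proper subgroup of $F_p^*$ containing $-1$. Then the automorphisms of $\Cay(S)$ are the maps $x\mapsto rx+t$ with $r\in R$ and $t\in F_p$.
\end{lemma}
\begin{pf}
Regard functions $F_p\to F_p$ as polynomials of degree less than $p$. It suffices to show that every automorphism $f$ has degree 1. The hypothesis forces $p$ to be odd, and by passing to the complement we may assume $|S|\le\frac{p-1}2$. Put $\sigma_j=\sum_{s\in S}s^j$. Then $\sigma_1=0$, while $\sigma_1,\dots,\sigma_{|S|}$ are not all zero, by Vandermonde's determinant. So the least $k\geq1$ with $\sigma_k\ne0$ satisfies $2\le k\le\frac{p-1}2$. Define
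\[
(L\varphi)(x)=\sum_{s\in S}\bigl(\varphi(x+s)-\varphi(x)\bigr).
\]
By the binomial theorem, $Lx^m$ is zero for $m<k$ and has leading term $\binom mk\sigma_kx^{m-k}$ for $k\le m<p$. Hence $\ker L$ consists of the polynomials of degree less than $k$.

As $f$ is an automorphism, $L(\varphi\circ f)=(L\varphi)\circ f$. Therefore the function $f(x)^j$ lies in $\ker L$ for $1\le j<k$. In particular $e=\deg f<k$. If $e\ge2$, then the least $j$ with $je\ge k$ satisfies $j<k$ and $je<k+e<p$. Thus $f(x)^j$ is a member of $\ker L$ of degree $je\ge k$, a contradiction.
\end{pf}

For a prime $p\equiv1\pmod4$, the \emph{Paley graph} is $P(p)=\Cay(Q)$. If $n$ is a non-square, then multiplication by $n$ shows that $\Cay(nQ)\cong P(p)$. The next facts are standard, see \cite[p.~221]{GR} for the last one.

\begin{lemma}\label{paley}
The group $\Aut P(p)$ has order $\frac{p(p-1)}2$. It is transitive on vertices and on ordered pairs of distinct non-adjacent vertices. Each such pair has $\frac{p-1}4$ common neighbours.
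\end{lemma}
\begin{pf}
The claims about the group follow from Lemma \ref{affine}, with $R=Q$. Let $n$ be a non-square. A vertex $x\neq0,n$ is adjacent to exactly one of $0$ and $n$ when $(x-n)/x$ is a non-square, and only then. This ratio takes each value other than $0,1$ once, so there are $\frac{p-1}2$ such $x$. The valencies of $0$ and $n$ sum to $p-1$, which leaves $\frac{p-1}4$ common neighbours.
\end{pf}

A connected graph is an \emph{antipodal double cover} of $K_{p+1}$ if its vertices are partitioned into $p+1$ pairs $\{x,x'\}$, the \emph{fibres}, such that the fibres are exactly the pairs at maximum distance, and each vertex has exactly one neighbour in every fibre but its own. Part (a) below comes from the familiar correspondence between such covers and two-graphs \cite[Section 1.5]{BCN}.

\begin{lemma}\label{cover}
Let $\Gamma$ and $\Sigma$ be antipodal double covers of $K_{p+1}$, with $p$ an odd prime.

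{\rm (a)} Every isomorphism $[\Gamma(v)]\to[\Sigma(w)]$ extends uniquely to an isomorphism $\Gamma\to\Sigma$ taking $v$ to $w$. In particular, restriction is an isomorphism from $(\Aut\Gamma)_v$ onto $\Aut[\Gamma(v)]$.

{\rm (b)} An automorphism of $\Gamma$ of order $p$ fixes both vertices of some fibre $\{v,v'\}$, and acts as a $p$-cycle on each of $\Gamma(v)$ and $\Gamma(v')$.
\end{lemma}
\begin{pf}
(a) For $x,y$ in different fibres, the covering property gives
\begin{equation}\label{switch}
x\sim y\iff x\not\sim y'\iff x'\sim y'.
\end{equation}
The set $\{v\}\cup\Gamma(v)$ meets every fibre once, as does $\{w\}\cup\Sigma(w)$. So the given map, together with $v\mapsto w$, has a unique extension to a bijection taking fibres to fibres. This is an isomorphism by (\ref{switch}). There is no other, since isomorphisms preserve distances and hence fibres.

(b) An automorphism fixing every fibre has order at most 2. So one of order $p$ fixes one fibre $\{v,v'\}$ and permutes the other $p$ cyclically. It fixes $v$ and $v'$ because $p$ is odd, and the claim follows.
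\end{pf}

\section{Proof of Theorem \ref{examples}}

The following lemma is the only part of this section used for Theorem \ref{main}.

\begin{lemma}\label{model}
The graph $T(p)$ is a geodesic transitive antipodal double cover of $K_{p+1}$ of diameter $3$. Each neighbourhood induces $P(p)$, and $\Aut T(p)\cong PSL(2,p)\times Z_2$.
\end{lemma}
\begin{pf}
Let $\Gamma=T(p)$ and $A=\Aut\Gamma$, and fix a non-square $n$. Each of the $p+1$ lines through the origin of $F_p^2$ carries two vertices, $[x]$ and $[x]'=[nx]$. They are not adjacent, and every other vertex is adjacent to exactly one of them, as $\det(nx,y)=n\det(x,y)$.

The group $SL(2,p)$ preserves adjacency and is transitive on vertices. Since $-1\in Q$, it induces $PSL(2,p)$, which is faithful on lines. The map $[x]\mapsto[x]'$ is an automorphism of order 2 that commutes with this group and fixes every line. Hence $PSL(2,p)\times Z_2\le A$.

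The neighbours of $v=[(1,0)]$ are the vertices $[(t,1)]$ with $t\in F_p$. Since $\det((s,1),(t,1))=s-t$, they induce $P(p)$. Each $y\in\Gamma(v)$ is non-adjacent to some other $x\in\Gamma(v)$, and then $v\sim x\sim y'$. So all vertices except $v'$ are within distance 2 of $v$. The vertex $v'$ shares no neighbour with $v$, so it is at distance 3. By vertex transitivity, $\Gamma$ is an antipodal double cover of diameter 3.

Lemma \ref{cover}(a) now identifies $A_v$ with $\Aut P(p)$. By Lemma \ref{paley},
\[
|A|=(2p+2)\cdot\tfrac{p(p-1)}2=p(p^2-1),
\]
so $A=PSL(2,p)\times Z_2$. By the same lemma, $A_v$ is transitive on the arcs starting at $v$ and on the 2-geodesics with middle vertex $v$. Thus $\Gamma$ is 2-geodesic transitive. A 3-geodesic $(x,y,z,x')$ is determined by $(x,y,z)$, so $A$ is transitive on 3-geodesics too.
\end{pf}

\begin{pf}[Proof of Theorem \ref{examples}]
Since $P(p)$ has an edge, $T(p)$ has a triangle. So Lemma \ref{model} gives part (b) and the implication (i)$\Rightarrow$(iii).

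\smallskip
(iii)$\Rightarrow$(i). The group $A=\Aut\Gamma$ has order $p(p^2-1)$, so it has an element of order $p$. By Lemma \ref{cover}(b), $[\Gamma(v)]\cong\Cay(S)$ for some $v$ and $S$. If $S$ were $F_p^*$, then $\{v\}\cup\Gamma(v)$ would be a component of $\Gamma$. If $S$ were empty, then by (\ref{switch}) the sets $\{v\}\cup\Gamma(v')$ and $\{v'\}\cup\Gamma(v)$ would form a bipartition. So Lemma \ref{affine} applies, and with Lemma \ref{cover}(a) it gives
\[
p|R|=|A_v|\ge\frac{|A|}{2p+2}=\frac{p(p-1)}2 .
\]
Hence $R=Q$ and $S$ is a coset of $Q$. Thus $[\Gamma(v)]\cong P(p)$, and $\Gamma\cong T(p)$ by Lemmas \ref{cover}(a) and \ref{model}.

\smallskip
(i)$\Leftrightarrow$(ii). We show that every member of $\mathcal C(p)$ is isomorphic to $T(p)$. The icosahedron is an antipodal double cover of $K_6$ whose neighbourhoods induce the pentagon $P(5)$, so Lemma \ref{cover}(a) settles $p=5$.

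Let $p>5$, take $G,H,a,b,g$ as in Definition \ref{def}(b), and let $G$ act on $\Gamma=T(p)$ as above. Let $\{v,v'\}$ be the fibre fixed by $a$. The group $B=\langle a\rangle{:}\langle b\rangle$ normalises $\langle a\rangle$, so it preserves this fibre, and therefore $H=\langle a,b^2\rangle$ fixes $v$. As $|G:H|=2p+2$ and $|G:B|=p+1$, we get $H=G_v$, and $B$ is the full stabiliser of the fibre. Moreover $g\notin B$, because $g$ inverts $b$, whereas $B/\langle a\rangle$ is abelian and $b$ has order greater than 2 in it. By Lemma \ref{cover}(b), the $H$-orbit of $v^g$ is therefore $\Gamma(v)$ or $\Gamma(v')$.

The bijection $Hx\mapsto v^x$ carries $\Cos(G,H,HgH)$ to the unique $G$-invariant graph in which this orbit is the neighbourhood of $v$. In the first case this graph is $T(p)$. In the second, $[x]$ and $[y]$ are joined when $\det(x,y)$ is a non-square, and any matrix of non-square determinant maps this graph onto $T(p)$.
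\end{pf}

\section{Proof of Theorem \ref{main}}

In the next two lemmas, $\Gamma$ is a connected 2-geodesic transitive graph of prime valency $p$ which contains a triangle, $A=\Aut\Gamma$, and $v$ is any vertex. Let $b_1$ be the number of 2-geodesics that begin with a given arc, and let $c_2$ be the number of common neighbours of two vertices at distance 2. By transitivity, neither number depends on the choices made.

\begin{lemma}\label{local}
We have $p\equiv1\pmod4$, $[\Gamma(v)]\cong P(p)$, $b_1=c_2=\frac{p-1}2$ and $|\Gamma_2(v)|=p$.
\end{lemma}
\begin{pf}
The group induced by $A_v$ on $\Gamma(v)$ is transitive, so it contains a $p$-cycle. We may thus take $[\Gamma(v)]=\Cay(S)$, with all translations induced by elements of $A_v$. Put $D=F_p^*\setminus S$, so that $|D|=b_1$. Both $S$ and $D$ are non-empty, since $\Gamma$ has a triangle and a 2-geodesic. The stabiliser of $v$ and $0$ is transitive on the 2-geodesics $(0,v,d)$, that is, on $D$. By Lemma \ref{affine}, $D$ is then a single coset of $R$. Hence $b_1=|R|$ is a proper divisor of $p-1$.

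Fix $d\in D$. If $c_2=p$, then $0$ and $d$ have the same neighbours, so $S=S+d$. This is impossible, as $d$ generates the additive group $F_p$. So $c_2<p$. The number of edges from $\Gamma(v)$ to $\Gamma_2(v)$ is
\begin{equation}\label{count}
pb_1=c_2|\Gamma_2(v)|,
\end{equation}
and therefore $c_2$ divides $b_1$.

Let $\mu$ be the number of common neighbours of $0$ and $d$ in $\Gamma(v)$. Since $v$ is another common neighbour, $c_2>\mu$. The set $D\cup(D+d)$ contains $0$ and $d$, and every element of $F_p$ outside it is adjacent to both. Thus
\[
b_1\ge c_2>\mu\ge p-2b_1 .
\]
So the proper divisor $b_1$ of $p-1$ exceeds $p/3$, and must be $\frac{p-1}2$. Hence $R=Q$, and $-1\in R$ gives $p\equiv1\pmod4$. Now $S$ is a coset of $Q$, so $[\Gamma(v)]\cong P(p)$, and $\mu=b_1/2$ by Lemma \ref{paley}. The divisor $c_2$ of $b_1$ exceeds $b_1/2$, so $c_2=b_1$, and (\ref{count}) gives $|\Gamma_2(v)|=p$.
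\end{pf}

Once a vertex at distance 3 has been found, the next lemma is an instance of a general characterisation of Taylor graphs \cite[Theorem 1.5.5]{BCN}, which is applied in a similar way to 2-distance-primitive graphs in \cite{ZWH}. For prime valency there is a quick direct argument.

\begin{lemma}\label{global}
The graph $\Gamma$ is an antipodal double cover of $K_{p+1}$.
\end{lemma}
\begin{pf}
Exactly $2p+1$ vertices are within distance 2 of $v$, and a graph of odd valency has even order. So $\Gamma_3(v)$ is not empty. Let $z\in\Gamma_3(v)$. We claim that $\Gamma(z)=\Gamma_2(v)$.

Keep the labelling $\Gamma(v)=F_p$, and put $W_u=\Gamma(u)\cap\Gamma_2(v)$ for $u\in F_p$. These sets have size $b_1$ and cover $\Gamma_2(v)$, so at least one of them meets $\Gamma(z)$. Whenever $W_u$ meets $\Gamma(z)$, the vertices $u$ and $z$ are at distance 2. Their $c_2=b_1$ common neighbours all lie in $W_u$, and so $W_u\subseteq\Gamma(z)$.

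Since $c_2\ge2$, some two sets $W_x$ and $W_{x+t}$ with $t\ne0$ intersect. Applying translations, we see that $W_u$ meets $W_{u+t}$ for every $u$. The inclusion $W_u\subseteq\Gamma(z)$ therefore passes from $u$ to $u+t$, and so holds for all $u\in F_p$. Hence $\Gamma_2(v)\subseteq\Gamma(z)$. Both sets have size $p$, and the claim is proved.

Two distinct vertices of $\Gamma_3(v)$ would now be at distance 2 with $p>c_2$ common neighbours. So $\Gamma_3(v)$ consists of one vertex $v'$, and $\Gamma_4(v)$ is empty because $\Gamma(v')=\Gamma_2(v)$. Each of the remaining $2p$ vertices is adjacent to exactly one of $v$ and $v'$. As $v$ was arbitrary, the lemma follows.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Let $\Gamma$ be connected and 2-geodesic transitive of prime valency $p$. If $\Gamma$ has no triangle, then its 2-arcs and 2-geodesics coincide, and it is 2-arc transitive. Otherwise, by Lemmas \ref{local} and \ref{global}, $p\equiv1\pmod4$ and $\Gamma$ is an antipodal double cover of $K_{p+1}$ with $[\Gamma(v)]\cong P(p)$. So is $T(p)$, by Lemma \ref{model}, and hence $\Gamma\cong T(p)$ by Lemma \ref{cover}(a).

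For the converse, transitivity on 2-arcs implies transitivity on 2-geodesics, and $T(p)$ is 2-geodesic transitive by Lemma \ref{model}.
\end{pf}

\end{document}
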